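# Lucas sequences with an almost square term of composite index: an effective theorem

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $\{U_n(P,Q)\}$ be the Lucas sequence with coprime parameters $P,Q$. Bremner and Tzanakis proved that, for fixed $k$ and $n_0\ge 8$, the equation $U_{n_0}(P,Q)=k\Box$ has finitely many solutions. Their proof rests on Faltings' theorem and is ineffective. We make the result effective, unconditionally, for all $k$, all composite $n_0>100$ and all sequences of positive discriminant, treating every multiple of $n_0$ at once. If $3600\mid n_0$, the discriminant may have either sign.

## 1 Introduction

Given non-zero integers $P,Q$, consider the Lucas sequence

$$U_0=0,\quad U_1=1,\quad U_n=PU_{n-1}-QU_{n-2}\quad(n\ge2).\tag{1}$$

The search for its square terms has a long history. Cohn [12] found the Fibonacci squares. Ribenboim and McDaniel [23] showed that if $P,Q$ are odd and coprime and $P^2>4Q$, then a square can occur only for $n=0,1,2,3,6,12$. For a fixed sequence, $U_n=k\Box$ is effectively solvable by Pethő [21] and Shorey and Stewart [26]; practical methods are given in [10] and [1].

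Much less is known when $P$ and $Q$ are the unknowns. Bremner and Tzanakis [8], [9] solved $U_n(P,Q)=\Box$ for $8\le n\le12$. In [10] they treated $k=\pm1,\pm2$ with $n\ge 8$ a power of 2. They also proved [10, Theorem 2.1] that $U_{n_0}(P,Q)=k\Box$ has finitely many coprime solutions for each $k\neq 0$ and $n_0\ge8$. This depends on Faltings [14] and Darmon and Granville [13], and gives no means of finding the solutions. The position is summarised below.

| $(P,Q)$ | $n$ | $k$ | References | Comments |
|---|---|---|---|---|
| fixed | unknown | any | [21], [26], [10], [1] | effective |
| unknown | $8,\dots,12$ | $1$ | [8], [9] | explicit |
| unknown | $8,16,32,\dots$ | $\pm1,\pm2$ | [10] | explicit |
| unknown | fixed, $\ge8$ | any | [10] | ineffective |
| unknown, $P^2>4Q$ | all multiples of a composite $n_0>100$ | any | Theorem 2.1 | effective |

Our method is closest to that of Alpöge [2]. Extending work of von Känel [18], he proved an effective Mordell theorem for curves carrying abelian varieties of $\mathrm{GL}_2$-type over totally real fields of odd degree. Two difficulties arise here. First, our curves carry no evident family of this kind. We obtain one after a descent that doubles ramification indices, in the spirit of Bogomolov and Tschinkel [6]. Second, the descent produces fields of even degree, where Hilbert modular forms are not known in general to come from abelian varieties. We show that the choices in the descent can always be made so as to force a supercuspidal place.

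The main result is Theorem 2.1, stated in Section 2. Section 3 attaches to each solution a point on a twisted Fermat curve, and states Theorem 3.3, which computes such points under a local condition. Section 4 verifies that condition and deduces Theorem 2.1. The proof of Theorem 3.3 occupies Sections 5 and 6.

## 2 Preliminaries

Let $\alpha,\beta$ be the roots of $X^2-PX+Q$, and put $D=P^2-4Q$ and $V_n=\alpha^n+\beta^n$. We always assume

$$PQD\ne0,\quad\gcd(P,Q)=1,\quad(P,Q)\ne(\pm1,1).\tag{2}$$

Then $U_nV_n\ne0$ and $\gcd(V_n,Q)=1$ for $n\ge1$, and $\max(|\alpha|,|\beta|)\ge\sqrt2$.

**Theorem 2.1.** *Let $k\neq0$ be an integer and $n_0>100$ a composite integer. Only finitely many triples $(m,P,Q)$ with $m\ge1$ satisfy (2), $D>0$ and*

$$U_{n_0m}(P,Q)=k\Box,$$

*and there is an algorithm which, given $k$ and $n_0$, lists them all. If $3600\mid n_0$, the condition $D>0$ may be dropped.*

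**Remark.** Problem 1 of [10] asks for the solutions in which the prime factors of $m$ lie in a given finite set. For $D>0$ and $m>1$, the theorem solves it for every $n_0>50$, prime or not. We do not obtain effectivity at prime indices, nor for $D<0$ in general. The algorithm is of theoretical interest only.

We write $\zeta_q=e^{2\pi i/q}$, $K_q=\mathbb Q(\zeta_q+\zeta_q^{-1})$, and $\mathcal T_q$ for the set of conjugates of $2+\zeta_q+\zeta_q^{-1}$. Cross-ratios are normalised by

$$[x_1,x_2,x_3,x_4]=\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}.$$

The three products $(x_1-x_2)(x_3-x_4)$, $(x_1-x_3)(x_4-x_2)$, $(x_1-x_4)(x_2-x_3)$ are denoted by $c_1,c_2,c_3$. Their sum is zero, and the cross-ratios of the $x_i$ in all orders are the numbers $-c_i/c_j$ with $i\ne j$.

## 3 From almost squares to Fermat equations

Suppose that $U_n(P,Q)=k\Box$ and $n=er$. Put $A=V_e$ and $B=Q^e$.

**Lemma 3.1.** *Let $\mathfrak p\nmid2kr$ be a prime of $K_r$, and let $\tau=4\cos^2(\pi j/r)$ with $0<j\le r/2$. Then $\mathrm{ord}_{\mathfrak p}(A^2-\tau B)$ is even. If $r$ is even, so is $\mathrm{ord}_{\mathfrak p}A$.*

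*Proof.* With $\kappa=1$ for $r$ even and $\kappa=0$ for $r$ odd, we have

$$U_n=U_eA^{\kappa}\prod_{0<j<r/2}\bigl(A^2-4\cos^2(\pi j/r)B\bigr),\qquad DU_e^2=A^2-4B.$$

The numbers $4\cos^2(\pi j/r)$, $0\le j\le r/2$, are distinct modulo $\mathfrak p$, and $\gcd(A,B)=1$. So $\mathfrak p$ divides at most one of the displayed factors of $U_n$. $\Box$

Let $p$ be a prime. From now on,

$$N=2p\ \text{ if $p$ is odd},\qquad N=8\ \text{ if }p=2.$$

Let $q\mid r$ and $K=K_q$. Choose four distinct numbers $\tau_1,\dots,\tau_4\in K$ as in Lemma 3.1, and define $\gamma_i$, with any signs, in one of two ways:

$$\gamma_i^2=A^2-\tau_iB,\qquad\text{allowed if } N\mid 2e;\tag{3}$$

$$\gamma_i^2=A^2/\tau_i-B,\qquad\text{allowed if $N=8$, $r$ is even and all }\tau_i\ne0.\tag{4}$$

If $D>0$, then $A^2>0$ and $A^2-4B>0$, so the $\gamma_i$ are totally real. Put

$$F=KK_N(\gamma_2/\gamma_1,\gamma_3/\gamma_1,\gamma_4/\gamma_1),\qquad t=[\gamma_1,\gamma_2,\gamma_3,\gamma_4],\qquad\Lambda=[\tau_1,\tau_2,\tau_3,\tau_4].$$

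Note that $\Lambda$ is also the cross-ratio of the $\gamma_i^2$.

**Lemma 3.2.** *Let $S$ be the set of primes dividing $krN$. The field $F$ belongs to a finite list computable from $k,r,N$, and*

$$\mathrm{ord}_{\mathfrak p}\,t\equiv\mathrm{ord}_{\mathfrak p}(1-t)\equiv0\pmod N\quad\text{for all primes $\mathfrak p$ of $F$ not above } S.\tag{5}$$

*Given the $\tau_i$, each value of $t$ arises from a finite computable set of pairs $(A,B)$.*

*Proof.* By Lemma 3.1, $F(\gamma_1)$ is unramified outside $S$. Its degree is bounded, so Hermite's theorem gives the list, and we may check (5) in $F(\gamma_1)$.

Write $\gamma_i^2=X-\tau_i'Y$, where $(X,Y,\tau_i')$ is $(A^2,B,\tau_i)$ in case (3) and $(-B,-A^2,1/\tau_i)$ in case (4). Let $y=\mathrm{ord}_{\mathfrak p}Y$. In both cases $N\mid2y$. Each $\gamma_i^2-\gamma_j^2$ has order $y$, so if $y=0$ all the $\gamma_i-\gamma_j$ are units at $\mathfrak p$.

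If $y>0$, each $\gamma_i$ is congruent to one of the two square roots of the unit $X$. Then $\gamma_i-\gamma_j$ has order $y$ or $0$ according as these roots agree or not. If the four indices split as $4+0$, $3+1$ or $2+2$, the orders of $c_1,c_2,c_3$ are respectively $(2y,2y,2y)$, $(y,y,y)$ or a permutation of $(2y,0,0)$. This proves (5).

Finally, $t$ is a non-constant function on the irreducible curve $z_i^2=\xi-\tau_i'$ $(1\le i\le4)$, since it is non-zero and vanishes at a point above $\xi=\infty$. So $t$ determines finitely many values of $\xi=X/Y$, and this fraction is in lowest terms. $\Box$

Condition (5) says that $t$ comes from a point on a twisted Fermat curve of degree $N$. For such points we have the following result.

**Theorem 3.3.** *Let $F\supseteq K_N$ be a totally real number field, $S$ a finite set of primes, and $v\mid p$ a place of $F$ such that*

$$\zeta_N\notin F_v.\tag{6}$$

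*Then the $t\in F\setminus\{0,1\}$ satisfying (5) and*

$$4t(1-t)\text{ is not an $(N/2)$-th power in }F_v(\zeta_N),\qquad\mathrm{ord}_v\,t\ge0\text{ if }p=2,\tag{7}$$

*form a finite set, computable from $p,F,S,v$.*

*Proof.* See Sections 5 and 6. $\Box$

## 4 Proof of Theorem 2.1

We distinguish six cases, according to a divisor $n_1$ of $n_0$.

| Case | $n_1$ | Conditions | $N$ | $r$ |
|---|---|---|---|---|
| i | $pq$ | $p<q$ odd primes, $q\ge7$; or $(p,q)=(5,9),(3,25),(3,16),(7,16),(11,16)$ | $2p$ | $q$ |
| ii | $pq$ | $q=p\ge7$; or $(p,q)=(3,9),(5,25)$ | $2p$ | $q$ |
| iii | $8p$ | $p=5,13,17$ and $q=8$ | $2p$ | $8$ |
| iv | $3600$ | $p=5$, $q=12$ | $10$ | see below |
| v | $2q$ | $p=2$, $q\ge19$ prime | $8$ | $2q$ |
| vi | $128$ | $p=2$, $q=32$ | $8$ | $32$ |

Every composite $n_0>100$ is covered. Indeed, let $n'$ be its odd part. If $n'$ is composite and not $9,15,25$, then case i or ii applies. If $n'$ is a prime $\ge19$, then case v applies. Otherwise $n'=1,3,5,7,9,11,13,15,17,25$, and $n_0$ is divisible respectively by $128,48,40,112,48,176,104,40,136,40$.

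We put $n=n_0m$ and $e=n/r$, and use (4) in case v and (3) otherwise.

In case iv we take $\{\tau_i\}=\{0,1,2,3\}$, with $r=720$ if $D>0$. If $D<0$, write $\alpha/\beta=\exp(2\pi i\vartheta)$. By Dirichlet's theorem there is $j\in\{1,\dots,5\}$ such that $jn\vartheta/720$ is within $1/6$ of an integer. Take $r=720/j$. Then $12\mid r$, $5\mid e$, $B>0$ and $A^2/B=4\cos^2(\pi e\vartheta)\ge3$, so the $\gamma_i$ are again totally real.

**Proposition 4.1.** *In each case the $\tau_i$, their order, the signs of the $\gamma_i$ and the place $v$ can be chosen so that (6) and (7) hold.*

Granting this, Lemma 3.2 and Theorem 3.3 place $(A,B)$ in a finite set computable from $k$ and $n_0$. Since $\alpha^e,\beta^e$ are the roots of $X^2-AX+B$ and $\max(|\alpha|,|\beta|)\ge\sqrt2$, this bounds $e$, $|P|$ and $|Q|$. A finite search then proves Theorem 2.1.

To prove the proposition, fix an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, which defines $v$. Put $\zeta=\zeta_q$ and $\theta_j=\zeta^j+\zeta^{-j}$.

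### 4.1 The cases with $p$ odd

We draw the $\tau_i$ from a set $\mathcal T$, equal to $\mathcal T_q\cup\{0\}$ for $q=7,9,16$, to $\mathcal T_8\cup\{0,2\}$ for $q=8$, to $\{0,1,2,3\}$ for $q=12$, and to $\mathcal T_q$ otherwise.

*Condition (6) holds for every choice.* In case i we have $p\nmid q$ and $p\not\equiv\pm1\pmod q$. So no $\tau\in\mathcal T_q$ reduces into $\mathbb F_p$, and $A^2-\tau B$ is a unit at $v$. For $\tau=0$, the number $\gamma=\pm A$ is rational. Hence $F_v$ has ramification index $(p-1)/2$, which gives (6). In cases iii and iv the index is again $(p-1)/2$, because this number is even and absorbs any quadratic ramification.

In case ii, $\pi=2-\theta_1$ is a uniformiser of $K_v$, and $K_v(\zeta_p)=K_v(\sqrt{-\pi})$. If $p\nmid A^2-4B$, then $F_v/K_v$ is unramified. Otherwise $B$ is a unit square in $\mathbb Z_p$, and for $\tau\in\mathcal T_q$ the number $A^2-\tau B$ has the square class of $4-\tau$, which is that of $\pi$. Then $F_v=K_v$, except that $F_v=K_v(\sqrt\pi)$ when $q=7,9$. In those two cases $-1$ is not a square in $K_v$, so (6) still holds.

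*Condition (7) holds for some choice.* Suppose not. Multiplying over the sixteen choices of signs gives

$$\prod4t(1-t)=\bigl(16\Lambda(1-\Lambda)\bigr)^8.$$

As $[F_v(\zeta_p):K_v]$ is prime to $p$, the number $16\Lambda(1-\Lambda)$ is a $p$-th power in $K_v$ for every ordered quadruple from $\mathcal T$. Write $\langle x\rangle$, additively, for the class of $x$ modulo $p$-th powers. With the $c_i$ formed from the $\tau_i$, we obtain

$$4\langle2\rangle+\langle c_1c_2c_3\rangle=3\langle c_i\rangle\qquad(i=1,2,3).\tag{8}$$

Since $K_v/\mathbb Q_p$ is abelian, a rational number is a $p$-th power in $K_v$ only if it is one in $\mathbb Q_p$.

Let $p=3$. If $q=7$ or $9$, then $c_1c_2c_3=\pm q$, and (8) gives $\langle2q\rangle=0$. Otherwise $|\mathcal T|\ge5$, and summing (8) over the five quadruples in a set of five points gives $\langle2\rangle=0$. But none of $14,18,2$ is a cube in $\mathbb Q_3$.

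Let $p\ge5$. Then (8) shows that $\langle2\rangle=0$ and that every cross-ratio from $\mathcal T$ is a $p$-th power. The first condition means $2^{p-1}\equiv1\pmod{p^2}$, so $p>17$. Hence $q\ge p$ is prime and $\mathcal T=\mathcal T_q$.

If $q=p$, a direct calculation gives

$$\frac{(\theta_2-\theta_1)(\theta_4-\theta_3)}{(\theta_4-\theta_1)(\theta_3-\theta_2)}=\frac{7-14\pi+7\pi^2-\pi^3}{(5-5\pi+\pi^2)^2}\equiv\frac7{25}\Bigl(1-\frac25\pi^2\Bigr)\pmod{\pi^3}.$$

This is not a $p$-th power, because the $p$-th power of a unit is congruent to a rational integer modulo $\pi^3$.

If $q>p$, work in $\mathbb Q_p(\zeta)$ and put $f(j)=\langle1-\zeta^j\rangle$, so that $\langle\theta_i-\theta_j\rangle=f(i+j)+f(i-j)$. For $(j,j')=(2,1)$ and $(3,2)$, the difference $\langle\theta_i-\theta_j\rangle-\langle\theta_i-\theta_{j'}\rangle$ is independent of $i$ in the range $j<i<q-j$. These differences are the sums of three, respectively five, consecutive second differences of $f$. So the second difference has periods 3 and 5 on $[2,q-2]$, and is constant. Thus $f$ agrees on $[1,q-1]$ with a polynomial $\Pi$ of degree at most 2.

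Replacing $\zeta$ by $\zeta^2$ shows that $j\mapsto f(2j)$ is also such a polynomial. It equals $\Pi(2j)$ for $j<q/2$ and $\Pi(2j-q)$ for $j>q/2$. Hence $\Pi(X)=\Pi(X-q)$, and $\Pi$ is constant since $p\nmid2q$. It follows that $1+\zeta^j$ is a $p$-th power for $0<j<q$.

Frobenius sends a unit $p$-th power $u$ to $u^p$ modulo $p^2$. So the monic polynomial $((1+X)^p-1-X^p)/p$, of degree $p-1$, has the $q-1$ distinct roots $\zeta^j$ modulo $p$. This is a contradiction.

### 4.2 The cases with $p=2$

Here (6) says that $\sqrt{-1}\notin F_v$. We first show that, if (7) fails for all orders and signs, then

$$\Lambda\in\pm K_v^{*2}\quad\text{for every order of the }\tau_i.\tag{9}$$

Both $4$ and $-1$ are fourth powers in $F_v(\zeta_8)$. Form the $c_i$ from the $\gamma_i$, and number them so that $|c_1|_v\le|c_2|_v=|c_3|_v$. Failure of (7) for $t=-c_1/c_3$ and $t=-c_1/c_2$ means that $c_1c_2/c_3^2$ and $c_1c_3/c_2^2$ are fourth powers. Then so are all the $c_i/c_j$. As this holds for all signs,

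$$\Lambda=[\gamma_1,\gamma_2,\gamma_3,\gamma_4]\,[-\gamma_1,-\gamma_2,\gamma_3,\gamma_4]$$

is a fourth power in $F_v(\zeta_8)$, an abelian extension of $K_v$. Now $\sqrt{-1}\notin K_v$, so if (9) failed, $X^4-\Lambda$ would have dihedral Galois group of order 8. This proves (9).

*Case v.* Here $K_v/\mathbb Q_2$ is unramified, so there is a character $\mu:K_v^*\to\{\pm1\}$ with $\mu(2)=1$ and $\mu(-1)=-1$. On some set of at least $(q-1)/4$ elements $\tau\in\mathcal T_q$, the value $\mu(A^2/\tau-B)$ is constant. Any four of these give (6), by Kummer theory.

The $\tau$ are distinct modulo $v$, so $\Lambda$ and $1-\Lambda$ are units. Suppose that $\Lambda=\pm x^2$ and $1-\Lambda=\pm y^2$. The equation $X^2+Y^2=Z^2$ has no solution in units modulo 4, so $x^2+y^2+1=0$. Modulo 4 this forces $\Lambda$ to reduce to a primitive cube root of unity. For $q=19$ that is impossible, the residue degree being odd. For $q\ge23$ our set has at least six elements. Fixing three and varying the fourth gives three distinct residues of $\Lambda$, so (9) fails for some quadruple.

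*Case vi.* Take $\tau=2+\theta_j$ for $j=1,3,5,7$. Note that $\sqrt2\in K$, that $4\mid e$, and that elements congruent to 1 modulo 8 are squares in $K_v$. There are three possibilities.

- If $Q$ is even, every $\gamma_i^2$ is a square in $K_v$.
- If $Q$ is odd and $A$ is even, then $A\equiv2\pmod4$ and $\gamma_i^2\equiv4-\tau_i\pmod{16}$. The $4-\tau_i$ are uniformisers whose ratios are squares, so again $F_v=K_v$.
- If $Q$ and $A$ are odd, then $\gamma_i^2$ has the square class of the unit $1-\tau_i$.

In the last case, the norm of $1-\tau_i$ to $\mathbb Q_2$ is $-1$, a non-square in $K_v$. The norm element spans the unique minimal ideal of $\mathbb F_2[\mathrm{Gal}(K_v/\mathbb Q_2)]$. So the eight conjugates of $1-\tau_i$ are independent modulo squares, and their product $-1$ is not in the span of four of them. Thus (6) always holds.

Finally,

$$\frac{(\theta_1-\theta_5)(\theta_3-\theta_7)}{(\theta_1-\theta_7)(\theta_3-\theta_5)}=\frac{\theta_3}{\theta_7}\Bigl(\frac{\theta_6}{\theta_4}\Bigr)^2.$$

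Let $\sigma$ be the automorphism $\theta_j\mapsto\theta_{3j}$ of $K_v$. If (9) held, $\xi=\sigma\theta_3/\theta_3=-\theta_7/\theta_3$ would lie in $\pm K_v^{*2}$. Then $\xi\cdot\sigma\xi\cdot\sigma^2\xi\cdot\sigma^3\xi=\sigma^4\theta_3/\theta_3=-1$ would be a square, which is false. This proves Proposition 4.1. $\Box$

## 5 A family of cyclic covers

In this section and the next, $F,S,v,t$ are as in Theorem 3.3. We enlarge $S$ to contain $2$ and $p$, and put $E=\mathbb Q(\zeta_N)$, $L=F(\zeta_N)$ and $b=4t(1-t)$. We write $G_F$ for the absolute Galois group and $\varepsilon$ for the cyclotomic character.

Let $d=p$ if $p$ is odd and $d=8$ if $p=2$. Let $C_t/F$ be the smooth projective curve

$$w^N=\bigl(4x(1-x)\bigr)^{N/d}\bigl((x-1)(x-t)\bigr)^{N/2},\tag{10}$$

and $J_t$ its Jacobian. The exponents $(a_0,a_1,a_t,a_\infty)$ modulo $N$ are $(2,p+2,p,-4)$ or $(1,5,4,6)$. Such quadruples occur among the Hodge classes of Fermat surfaces [4], and the case $p=3$ corresponds to the triangle group used in [2].

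For a tame $\mu_N$-cover of $\mathbb P^1$, the $j$-th power of the identity character occurs in $H^1$ with multiplicity

$$\max(0,s_j-2),\tag{11}$$

where $s_j$ is the number of exponents $a$ with $ja\not\equiv0\pmod N$. So $J_t$ is isogenous to $W_t\times J_0$, where $J_0$ is the Jacobian of $z^{N/2}=4x(1-x)$, and $W_t$ has dimension $\varphi(N)$ and an action of $E$ defined over $L$. For each prime $\lambda$ of $E$, it gives a representation $\rho_\lambda:G_L\to\mathrm{GL}_2(E_\lambda)$.

**Lemma 5.1.** *At each prime $\mathfrak p$ not above $S$, the Jacobian $J_t$ has good reduction. If $t(1-t)$ is not a unit at $\mathfrak p$, the stable reduction of $C_t$ is singular.*

*Proof.* If $t(1-t)$ is a unit, $C_t$ has good reduction. Otherwise $t$ reduces to some $o\in\{0,1,\infty\}$. Put $X=x/t$ if $o\neq1$, and $X=(1-x)/(1-t)$ if $o=1$.

By (5), both $t$ and $1-t$ are $N$-th powers in the maximal unramified extension of $F_{\mathfrak p}$. Over that field we may rescale $w$ and reduce (10) in either coordinate $x$ or $X$. This gives two $\mu_N$-covers of the line, possibly disconnected. Each has two of the four original exponents, and a third exponent $\pm(a_t+a_o)\not\equiv0$.

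The multiplicities (11) of these two covers add up to those of $C_t$, unless $s_j=4$ and $j(a_t+a_o)\equiv0$. This exception cannot occur, since $s_j=4$ implies $\gcd(j,N)=1$. So the special fibre of a regular model has components whose genera sum to the genus of $C_t$, and at least two have positive genus. As $C_t$ has a rational point above $x=1$, both claims follow from [7, §§9.2, 9.5]. $\Box$

**Lemma 5.2.** *With the action of $E$ suitably normalised, $\det\rho_\lambda=\varepsilon\delta$, where $\delta:G_L\to\mu_N$ is the Kummer character of $b^{1/d}t^{1/2}$. If $p$ is odd and $\lambda\mid2$, then $\mathrm{tr}\,\rho_\lambda\equiv1+\delta\pmod\lambda$.*

*Proof.* It suffices to consider Frobenius at almost all primes $\mathfrak P$ of $L$. Let $\chi$ and $\phi$ be the $d$-th power and quadratic residue symbols. The reversed characteristic polynomial of Frobenius is the $L$-series

$$\sum_{f\text{ monic}}\chi\Bigl(\prod_{f(x)=0}4x(1-x)\Bigr)\,\phi\Bigl(\prod_{f(x)=0}(x-1)(x-t)\Bigr)X^{\deg f}.$$

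Monic quadratics are parametrised by $f(0)=ty_1$, $f(1)=(1-t)y_2$, $f(t)=t(t-1)y_3$ with $y_1+y_2+y_3=1$. So, in terms of Gauss sums, the determinant is

$$\chi(4b)\phi(-t)\,\frac{g(\chi)g(\chi\phi)g(\phi)}{g(\chi^2)}=\chi(b)\phi(t)\,\mathrm N\mathfrak P,$$

by the Hasse–Davenport relation. Modulo 2 the trace is $\sum_{x\ne t}\chi(4x(1-x))$. Pairing $x$ with $1-x$ leaves $1+\chi(b)$. $\Box$

Since $b,t\in F$, conjugation by any element of $G_F\setminus G_L$ takes $\delta$ to $\delta^{-1}$. By (6), $G_{F_v}$ contains such elements.

**Lemma 5.3.** *Let $\lambda$ lie above a prime $\ell\nmid N$. Let $\bar\rho:G_{F_v}\to\mathrm{GL}_2(\overline{\mathbb F}_\ell)$ restrict on $G_{L_v}$ to a twist of the reduction of $\rho_\lambda$. Then $\bar\rho$ is irreducible.*

*Proof.* Suppose not, and let $\kappa$ be the ratio of the two constituents. It is a character of $G_{F_v}$, hence invariant under conjugation.

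*Case I: $p$ odd.* The wild inertia group $I$ acts on $\rho_\lambda$ through a finite $p$-group. Its character is independent of $\lambda\nmid p$, being computed from the action of $I\times\mu_N$ on the stable reduction of $C_t$. Roots of unity of odd order are distinct modulo primes above 2, so Lemma 5.2 gives $\rho_\lambda|_I\cong1\oplus\delta$. Thus $\kappa=\delta^{\pm1}$ on $I$, and invariance forces $\delta|_I=1$.

Hence $L_v(b^{1/p})/L_v$ is unramified, and so $L_v(b^{1/p})/F_v$ is abelian. But by (6) and (7) this extension is dihedral of order $2p$.

*Case II: $p=2$.* Put $s=2x-1$, and let $H$ be the curve $z^8=1-s^2$. Through $\xi=z^2$, $y=sz$, it covers

$$H':\ y^2=\xi(1-\xi^4),$$

and each faithful character of $\mu_8$ occurs once in $H^1(H')$. Let $u=2-\sqrt3$ and $\xi_0^4=-u^2$. The substitution

$$\xi=\xi_0(1+2X),\qquad y=2\sqrt{u\xi_0}\,\bigl(1+(1+u)X+2Y\bigr)$$

transforms $H'$ into

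$$Y^2+\bigl(1+(1+u)X\bigr)Y=u(X^2+5X^3+5X^4+2X^5).$$

This reduces to the elliptic curve $Y^2+Y=X^2+X^3+X^4$. The choices $\xi_0$ and $i\xi_0$ give disjoint discs, and hence the two components of the stable reduction of $H'$. On both, $s^2/4=(1-\xi^4)/4$ reduces to 1. So the Tate module of $\mathrm{Jac}\,H'$ is accounted for by the components of the reduction of $H$ lying over the disc $\Omega:|s-2|_v<|2|_v$.

Since $t$ is integral at $v$, on $\Omega$ we have

$$\frac{x-t}{x-1}=1+\frac{2(1-t)}{s-1}=(3-2t)(1+h(s)),\qquad|h(s)|_v<|4|_v.$$

So $1+h(s)$ has an analytic square root defined over $F_v$. Putting $w=z\sqrt{(x-1)(x-t)}$ shows that, over $\Omega$, the curve $C_t$ is $\mu_8$-equivariantly isomorphic to the quadratic twist of $H$ by $3-2t$. The components of positive genus over $\Omega$ therefore correspond. Hence $\rho_\lambda|_{G_{L_v}}$ has a constituent $\psi$ which is a quadratic twist of a character in the Tate module of $\mathrm{Jac}\,H'$.

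The group $\mathrm{Aut}\,H'\cong\mathrm{GL}_2(\mathbb F_3)$ is defined over $E$, being generated by

$$(\xi,y)\mapsto(i\xi,\zeta_8y),\qquad(\xi,y)\mapsto\Bigl(\frac{1-\xi}{1+\xi},\frac{2\sqrt2\,y}{(1+\xi)^3}\Bigr).$$

It spans the algebra $M_2(\mathbb Q(\sqrt{-2}))$. An element of the Weil group of $L_v$ inducing the $2^f$-th power map, $f\ge0$, acts through an endomorphism of the reduced Jacobian [25]. This endomorphism commutes with the algebra, so is an element of $\mathbb Z[\sqrt{-2}]$ of norm $2^f$, namely $\pm\sqrt{-2}^{\,f}$.

Thus $\psi^2$ is unramified, hence invariant under conjugation by $G_{F_v}$. As $\kappa^{\pm1}=\varepsilon\delta/\psi^2$, we get $\delta^2=1$ on $G_{L_v}$. So $b$ is a fourth power in $L_v$, contrary to (7). $\Box$

## 6 Proof of Theorem 3.3

### 6.1 Preliminaries to the proof

Fix a complex conjugation $c\in G_F$. By (5), $\delta$ is unramified outside $S$, so it belongs to a finite computable list of characters with $\delta^c=\delta^{-1}$.

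For each of these there is a character $\eta$ of $G_L$, of finite order, with $\eta^c=\eta\delta$. Indeed, send $\sigma\in G_L$ to $\mathrm{diag}(\delta(\sigma),1)$ and $c$ to the interchange of coordinates. By Tate's theorem [24, §6] this projective representation lifts, and the lift has the form $\mathrm{diag}(\eta\delta,\eta)$ on $G_L$. We find one $\eta$ for each $\delta$ by search.

Let $L'/L$ be the field cut out by all these $\delta$ and $\eta$. Choose a prime $\ell\notin S$ which splits completely in $L'$, and is congruent to 1 modulo $4N$ and modulo the orders of the $\eta$. Fix $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$, which defines $\lambda\mid\ell$. Let $\mathcal O$ be the ring of integers of the unramified quadratic extension of $\mathbb Q_\ell$. Let $S'$ consist of $S$, $\ell$ and the primes ramified in $L'$.

Let $\mathcal R_j$ be the set of continuous homomorphisms $\rho:G_F\to\mathrm{GL}_2(\mathcal O/\ell^j)$ such that:

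1. $\rho$ is totally odd and unramified outside $S'$;
2. at each place above $\ell$, it has determinant $\varepsilon$ and comes from a finite flat group scheme over $\mathbb Z_\ell$;
3. its reduction modulo $\ell$ is absolutely irreducible on $G_{F_v}$.

This set is finite and computable, by Hermite's theorem. Finite flatness is decidable: a Hopf order and its dual lie in the respective maximal orders, which leaves finitely many lattices to test. Put $\mathcal R_\infty=\varprojlim\mathcal R_j$.

**Lemma 6.1.** *The representation $\rho_\lambda\otimes\eta$ extends to an element of $\mathcal R_\infty$.*

*Proof.* Let $T\cong\mathbb Z_\ell^2$ be the $\mu_N$-eigenlattice of $T_\ell J_t$ affording $\rho_\lambda$. The Weil pairing $(\ ,\ )$ is perfect between $T$ and $cT$. So $(x,cy)=x\wedge\Phi y$ on $T$, for some $\Phi\in\mathrm{GL}_2(\mathbb Z_\ell)$. This form is symmetric because $\varepsilon(c)=-1$, and therefore $\mathrm{tr}\,\Phi=0$. Equivariance of the pairing and Lemma 5.2 give, for $\sigma\in G_L$,

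$$\Phi\,\rho_\lambda(c\sigma c)=\delta(\sigma)^{-1}\rho_\lambda(\sigma)\Phi,\qquad(x,\sigma cy)=\delta(\sigma)^{-1}\,x\wedge\rho_\lambda(\sigma)\Phi y.$$

By the first relation, $c\mapsto\Phi/\sqrt{-\det\Phi}$ extends $\rho_\lambda\otimes\eta$ to $G_F$. By the second, and the same symmetry, every complex conjugation $\sigma c$ has trace zero. So the extension is totally odd. The remaining conditions follow from Lemmas 5.1–5.3 and the choice of $\ell$. $\Box$

### 6.2 An upper bound for the height of $J_t$

Consider triples $\mathbf Z=(F',Z,M)$, where $F'\supseteq L'$ is a number field, $Z/F'$ is an abelian variety, and $M\subset\overline{\mathbb Q}$ is a field of degree $\dim Z$ embedded in $\mathrm{End}_{F'}(Z)\otimes\mathbb Q$. Each gives a semisimple representation $\rho_{\mathbf Z}:G_{F'}\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$. The triples, given by equations, can be enumerated as $\mathbf Z_1,\mathbf Z_2,\dots$

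**Lemma 6.2.** *For each $\rho\in\mathcal R_\infty$ there is a triple with $\rho|_{G_{F'}}\cong\rho_{\mathbf Z}$.*

*Proof.* We use the following case of [5, Theorem C]. Let $\ell\ge7$ be unramified in $F$. Let $\rho:G_F\to\mathrm{GL}_2(\overline{\mathbb Q}_\ell)$ be totally odd, finitely ramified, crystalline above $\ell$ with Hodge–Tate weights $\{0,1\}$, and residually irreducible over $F(\zeta_\ell)$. Then $\rho$ is automorphic over some totally real Galois extension $F_1/F$.

The hypothesis above $\ell$ follows from condition 2 and [22, Proposition 2.3.1]. If the residual representation became reducible over the cyclic extension $F(\zeta_\ell)$, then by Clifford theory it would be reducible over $F(\sqrt\ell)$. This contradicts condition 3, since $\sqrt\ell\in F_v$. So the theorem applies.

Let $F_2\subseteq F_1$ be the fixed field of a decomposition group at $v$. That group is soluble, so by soluble descent $\rho|_{G_{F_2}}$ comes from a Hilbert cusp form of parallel weight 2. The field $F_2$ has a place with completion $F_v$. By condition 3 and local-global compatibility [11], [27], the form is supercuspidal there. By the Jacquet–Langlands correspondence and [11], $\rho|_{G_{F_2}}$ therefore occurs in the Tate module of the Jacobian of a Shimura curve.

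Take a simple factor $Z$ in which it occurs, and a maximal subfield $M$ of its endomorphism algebra. By Faltings' isogeny theorem [14], a suitable embedding of $M$ in $\overline{\mathbb Q}$ gives the required triple, with $F'=F_2L'$. $\Box$

We now run a two-sided search of the kind used, conditionally, in [3]. For each triple $\mathbf Z$, Faltings' lemma [2, Lemma 3.1] gives a computable finite set $\Sigma$ of primes of $F'$, away from $S'$ and the bad primes of $Z$, with the following property. For any $t$, if $\rho_\lambda|_{G_{F'}}$ and $\rho_{\mathbf Z}$ have the same Frobenius traces on $\Sigma$, they are isomorphic.

The trace of $\rho_\lambda$ at $\mathfrak P\in\Sigma$ is an integer of $E$ whose conjugates have absolute value at most $2\sqrt{\mathrm N\mathfrak P}$. So we can compute $j(\mathbf Z)$, independent of $t$, such that congruence of these traces modulo $\ell^{j(\mathbf Z)}$ forces equality. Say that $\mathbf Z$ *matches* $\rho\in\mathcal R_j$ if $j\ge j(\mathbf Z)$ and the traces of $\rho$ and $\rho_{\mathbf Z}$ on $\Sigma$ agree modulo $\ell^{j(\mathbf Z)}$.

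For $j=1,2,\dots$, test whether every element of $\mathcal R_j$ is matched by one of $\mathbf Z_1,\dots,\mathbf Z_j$. This must eventually happen. Otherwise the unmatched elements would form an inverse system of non-empty finite sets, and an element of its limit would contradict Lemma 6.2.

When it happens, Lemma 6.1 shows that for every $t$ we have $\rho_\lambda|_{G_{F'}}\cong\rho_{\mathbf Z}$ for one of these $j$ triples. The identity component of the common kernel of all $F'$-homomorphisms $W_t\to Z$ is stable under $E$. By the isogeny theorem its $\lambda$-adic Tate module is zero, so it is zero. Hence $J_t$ is an isogeny factor of $Z^{\varphi(N)}\times J_0$.

The Faltings height of this product can be bounded from its equations, for instance through a theta height [20]. The height of any isogeny factor is explicitly bounded in terms of the height, dimension and field degree of the product. This follows from the isogeny estimate [16, Théorème 1.4] and Bost's lower bound; see [2, §3.2]. We have thus computed $h_0$ such that $h(J_t)\le h_0$ for all $t$.

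### 6.3 All values of $t$

Let $g$ be the genus of $C_t$. Over an extension $F''$ where $C_t$ is semistable, let $\nu_{\mathfrak P}$ be the number of singular points of the fibre at $\mathfrak P$ of the minimal regular model. The arithmetic Noether formula [15], [19], the inequality $\omega^2\ge0$ of [15], and the lower bound $-2g\log2\pi^4$ for Faltings' delta-invariant [28, Corollary 1.2] give

$$\sum_{\mathfrak P}\nu_{\mathfrak P}\log\mathrm N\mathfrak P\le[F'':\mathbb Q]\,(12h_0+c_0g),$$

with an explicit absolute constant $c_0$.

Suppose that $\mathfrak p$ is not above $S$ and that $t(1-t)$ is not a unit at $\mathfrak p$. By Lemma 5.1, $C_t$ has singular semistable reduction at $\mathfrak p$, so $\nu_{\mathfrak P}$ is at least the ramification index for each $\mathfrak P\mid\mathfrak p$. Therefore

$$\log\mathrm N\mathfrak p\le[F:\mathbb Q]\,(12h_0+c_0g).$$

So $t$ and $1-t$ are units outside a computable finite set of primes. The unit equation $t+(1-t)=1$ has finitely many solutions, of effectively bounded height [17], and it remains only to test (5) and (7) for each. This proves Theorem 3.3, and with it Theorem 2.1. $\Box$
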